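\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}
\usepackage{bm}

\begin{document}

\title{Scalar condensation and criticality in generic linear gauges of
three-dimensional \\ lattice Abelian-Higgs models with noncompact gauge
variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At the Coulomb-Higgs transition of three-dimensional noncompact lattice
Abelian-Higgs models, the scalar field has been found to be critical
only in the hard Lorenz gauge. We consider all complete linear gauge
fixings of finite range and prove inequalities that compare the scalar
correlations in any two of them, for every number $N$ of components,
all couplings, and all lattice sizes. Condensation requires a hard gauge
whose Dirac dressing has finite energy. Wherever the photon is gapped,
the scalar field condenses in all these gauges or in none. At the
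transition, if the gauge field scales with $\eta_A=1$ in a sense that we
specify, criticality extends from the Lorenz gauge to an
infinite-dimensional family of hard gauges, and the scalar exponent
$\eta_z$ depends continuously on the gauge. We compute $\eta_z$ in this
family to order $1/N$ and find that the Lorenz value $-20/(\pi^2N)$ is
the minimum of a continuous range. We also prove that the scalar
susceptibility is always bounded in the hard axial gauge.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Scalar fields coupled to an Abelian gauge field in three dimensions (3D)
describe superconductors and several unconventional quantum critical
points, see Ref.~\cite{BPV-rev} for a review. When the number $N$ of
complex components is large enough, the Abelian-Higgs (AH) field theory
has a stable charged fixed point~\cite{HLM-74,KS-08}. Simulations show
that this fixed point controls the Coulomb-Higgs (CH) transition of the
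lattice model with noncompact gauge variables~\cite{BPV-21}.

Bonati, Pelissetto, and Vicari~\cite{BPV} studied the gauge-dependent
correlations at this transition for $N=25$. They obtained
$\eta_A=1.004(5)$ for the gauge field, in agreement with the
field-theory value $\eta_A=1$~\cite{HT-96}. The scalar field was
critical in the hard Lorenz gauge, with $\eta_z=-0.069(1)$, but not in
the soft Lorenz gauge or in the axial gauges. For the hard axial gauge
the evidence was numerical. They concluded that scalar criticality
requires the hard Lorenz gauge, and later studies of the charged field
have adopted this gauge~\cite{BPV-24,BPV-rev}.

The analytic results that we know of point in the same direction. For
$N=1$, the scalar field condenses in the hard Lorenz gauge in part of
the Higgs phase, while it does not in the soft Lorenz
gauges~\cite{KK,BN}. The absence of order in the temporal gauge goes back
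to Ref.~\cite{FMS-81}. For fermionic QED$_3$, Ref.~\cite{MRS-06} compared
three dressings of the charged field and found only the isotropic one
acceptable. In compact SU(2) Higgs models, different gauges may even
order at different couplings~\cite{CG-08}.

The exact relations of Refs.~\cite{KK,BN,BPV} connect a soft gauge with
the corresponding hard one. They follow from a Gaussian integral, since
the transformation between the two gauges is a free field. The
transformation between two \emph{hard} gauges is instead a functional of
the interacting gauge field, and no such identity is available.

In this work we show that it can be replaced by inequalities, valid for
all $N$ and all couplings. With them we extend the analysis of
Ref.~\cite{BPV} to every complete linear gauge fixing of finite range.
\begin{itemize}
\item[(i)] The scalar field never condenses in a soft gauge, or in a
hard gauge whose dressing has infinite energy. Wherever the photon is
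gapped, all the other gauges are equivalent as regards condensation.
\item[(ii)] Scalar criticality is not peculiar to the Lorenz gauge. If
the gauge field scales with $\eta_A=1$, it persists in an open set of
hard gauges, and $\eta_z$ is a locally Lipschitz function of the gauge.
\item[(iii)] To order $1/N$, $\eta_z$ is an explicit functional of the
gauge, which is minimal in the Lorenz gauge.
\end{itemize}
The inequalities and result (i) are rigorous. Result (ii) is a rigorous
consequence of a scaling hypothesis on the gauge field alone, which we
state precisely but do not prove. Result (iii) is derived within the
standard $1/N$ expansion.

The model is defined in Sec.~\ref{model}, and the gauge fixings and
observables in Sec.~\ref{gauobs}. Section~\ref{results} presents the
results and Sec.~\ref{conclu} our conclusions. The inequalities are
proved in the Appendices.

\section{Noncompact lattice AH model}
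\label{model}

On a cubic lattice with $V=L^3$ sites we place unit vectors
${\bm z}_x\in{\mathbb C}^N$, $N\ge1$, on the sites and real variables
$A_{x,\mu}$ on the links. The statistical weight is $e^{-H}$, with
\begin{equation}
H=-2JN\sum_{x,\mu}{\rm Re}\,\big(\bar{\bm z}_x\cdot e^{iA_{x,\mu}}
{\bm z}_{x+\hat\mu}\big)+\frac{\kappa}{2}\sum_{x,\mu>\nu}F_{x,\mu\nu}^2 .
\label{ham}
\end{equation}
Here $J\ge0$, $\kappa>0$,
$F_{x,\mu\nu}=\Delta_\mu A_{x,\nu}-\Delta_\nu A_{x,\mu}$, and
$\Delta_\mu$ ($\Delta^-_\mu$) is the forward (backward) difference. As in
Ref.~\cite{BPV}, we use $C^*$ boundary conditions~\cite{KW-91},
$A_{x+L\hat\nu,\mu}=-A_{x,\mu}$ and
${\bm z}_{x+L\hat\nu}=\bar{\bm z}_x$. The model is invariant under
translations, under charge conjugation, and under
\begin{equation}
{\bm z}_x\to e^{i\Lambda_x}{\bm z}_x,\qquad
A_{x,\mu}\to A_{x,\mu}-\Delta_\mu\Lambda_x ,
\label{gautra}
\end{equation}
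with $\Lambda$ antiperiodic.

Momentum sums run over the antiperiodic values $p_\mu=(2n_\mu+1)\pi/L$.
We set $\hat p_\mu=2\sin(p_\mu/2)$ and $\hat p^2=\sum_\mu\hat p_\mu^2$.
For real antiperiodic link fields we write
$(u,A)=\sum_{x,\mu}u_{x,\mu}A_{x,\mu}$ and $\|u\|^2=(u,u)$.

The photon is massless in the Coulomb phase at small $J$, and gapped in
the Higgs phase at large $J$ and $\kappa$. The CH transitions between
them are found to be continuous for $N=1$ and for
$N>7(2)$~\cite{BPV-21,BPV-24}.

\section{Gauge fixing and observables}
\label{gauobs}

\subsection{Linear gauge fixings}

A hard gauge is the constraint ${\cal F}_x(A)=0$ at all sites, where
\begin{equation}
{\cal F}_x(A)=\sum_{y,\mu}M_{x-y,\mu}A_{y,\mu},
\end{equation}
and $M$ is real, of finite range, and independent of $L$. The
corresponding soft gauge is obtained by adding
$\sum_x{\cal F}_x^2/(2\zeta)$ to $H$, with $\zeta>0$. We define
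\begin{equation}
\begin{aligned}
M_\mu(p)&=\sum_xM_{x,\mu}e^{-ip\cdot x},\\
m(p)&=\sum_\mu M_\mu(p)\,(e^{ip_\mu}-1).
\end{aligned}
\end{equation}
The gauge is complete if $m(p)\ne0$ for all allowed momenta. Limits
$L\to\infty$ are taken along any sequence of sizes for which the gauges
under discussion are complete.

A configuration is brought to a complete gauge by the unique
transformation $\Lambda_x=(E_x,A)$, where
\begin{equation}
(E_x)_{y,\mu}=\frac1V\sum_pe^{ip\cdot(x-y)}{\cal E}_\mu(p),\quad
{\cal E}_\mu=\frac{M_\mu}{m}.
\label{dress}
\end{equation}
Since $(E_x,\Delta\Lambda)=\Lambda_x$ for all $\Lambda$, the operator
${\bm z}_xe^{i(E_x,A)}$ is gauge invariant. It is a dressed field in the
sense of Dirac~\cite{Dirac}, and it equals ${\bm z}_x$ when
${\cal F}=0$. The energy of the dressing is
\begin{equation}
W_L=\|E_x\|^2=\frac1V\sum_p|{\cal E}(p)|^2 .
\label{energy}
\end{equation}
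We say that a gauge has \emph{finite energy} if $W_L$ is bounded as
$L\to\infty$.

We call a gauge \emph{elliptic} if $M_\mu(0)=0$ and
$|m(p)|\ge c\,\hat p^2$ for all $p$ and some $c>0$. For such a gauge the
norm
\begin{equation}
\|{\cal E}\|_*=\max_{|k|\le4}\;\sup_{p\ne0}\;
|\hat p|^{1+|k|}\,|\partial_p^k{\cal E}(p)|
\label{norm}
\end{equation}
is finite, where $k$ is a multi-index. In particular
$|{\cal E}|\le\|{\cal E}\|_*/|\hat p|$, so the energy is finite. Two
elliptic families are
\begin{align}
{\cal F}^{\gamma}_x&=\sum_\mu\Delta^-_\mu A_{x,\mu}+\gamma F_{x,12},
\label{gammag}\\
{\cal F}^{\lambda}_x&=\Delta^-_1A_{x,1}+\Delta^-_2A_{x,2}
+\lambda\,\Delta^-_3A_{x,3},
\label{lambdag}
\end{align}
with $\gamma$ real and $\lambda>0$. The Lorenz gauge corresponds to
$\gamma=0$ and to $\lambda=1$. The second family is that of the
interpolating gauges~\cite{BZ-99}. It reduces to the Coulomb gauge,
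which is not elliptic, for $\lambda=0$.

\subsection{Observables}

From now on $\langle\cdot\rangle$ is the average in the hard Lorenz
gauge. The map between two complete gauges has a constant Jacobian.
Hence the scalar two-point function in the hard gauge ${\cal F}$ is
\begin{equation}
G(x,y)=\big\langle\bar{\bm z}_x\cdot{\bm z}_y\,e^{i(u,A)}\big\rangle,
\qquad u=E_y-E_x .
\label{Gdef}
\end{equation}
We write $\overline G$ for an average of $G(x,y)$ over pairs of sites,
with arbitrary probability weights. Uniform weights give
\begin{equation}
\rho=\chi_z/V=V^{-2}\sum_{x,y}G(x,y),
\end{equation}
where $\chi_z$ is the scalar susceptibility. The field \emph{condenses}
if $\liminf_L\rho>0$. At a critical point we define $\eta_z$ by
\begin{equation}
1+\eta_z=-\lim_{L\to\infty}\frac{\ln\overline G}{\ln L},
\label{etadef}
\end{equation}
taking either $\overline G=\rho$, as in Ref.~\cite{BPV}, or a single
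pair at a distance proportional to $L$. Our bounds hold for both
choices, and for upper and lower limits if the limit does not exist.

For the gauge field we use the trace of the Lorenz-gauge propagator,
\begin{equation}
C(p)=\frac1V\sum_\mu\Big\langle\Big|\sum_xe^{-ip\cdot x}A_{x,\mu}
\Big|^2\Big\rangle .
\end{equation}

Finally, consider two gauges ${\cal F}$ and ${\cal F}'$, with primes
marking the quantities of the second. The transformation that connects
them is
\begin{equation}
\phi_x=(E'_x-E_x,A),\qquad\tilde v={\cal E}'-{\cal E}.
\label{phidef}
\end{equation}
The symbol $\tilde v$ is conserved, i.e.,
$\sum_\mu\tilde v_\mu(e^{ip_\mu}-1)=0$, so $\phi_x$ is gauge invariant.
Its distribution is even and independent of $x$, and we write
$\phi=\phi_0$. Translation invariance and the Schwarz inequality give
\begin{equation}
\langle\phi^2\rangle\le\frac1V\sum_p|\tilde v(p)|^2\,C(p).
\label{phi2}
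\end{equation}

\section{Behavior of the scalar correlations in a generic gauge}
\label{results}

\subsection{Exact inequalities}
\label{exact}

The following inequalities hold for all $J$, $\kappa$, and $L$, and for
all $N$ unless stated otherwise.

\emph{For any two complete hard gauges and any $\epsilon>0$,}
\begin{equation}
\overline G'\ \ge\ \overline G^{\,1+\epsilon}\,
\big\langle e^{2s\phi}\big\rangle^{-\epsilon},\qquad
s=\frac{\sqrt{1+\epsilon}}{\epsilon}.
\label{main}
\end{equation}
\emph{If $\overline G>0$, we also have}
\begin{equation}
\overline G'\ \ge\ \overline G^{\,2}
\exp\big(-4\langle\phi^2\rangle/\overline G\big),
\label{main2}
\end{equation}
\emph{and, for $N=1$,}
\begin{equation}
\overline G'\ \ge\ \overline G^{\,1+\epsilon}
\exp\big[-2(1+1/\epsilon)\langle\phi^2\rangle\big].
\label{main3}
\end{equation}
These are our main technical results, and they are proved in
App.~\ref{appA}. The two gauges may be interchanged, so each inequality
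bounds $\overline G'$ from both sides. The cost of a change of gauge is
set by the fluctuations of the \emph{interacting} gauge field, with no
reference to its correlations with ${\bm z}_x$.

The interacting fluctuations are in turn bounded by the free ones:
\begin{equation}
\langle e^{t\phi}\rangle\le e^{t^2S_0/2},\qquad
S_0=\frac1{\kappa V}\sum_p\frac{|\tilde v(p)|^2}{\hat p^2}.
\label{free}
\end{equation}
If $\tilde v$ is a bounded function, $S_0$ is bounded in $L$. Insert
Eq.~(\ref{free}) in Eq.~(\ref{main}), and let first $L\to\infty$ and then
$\epsilon\to0$. It follows that \emph{two hard gauges with bounded
${\cal E}'-{\cal E}$ condense at the same couplings and have the same
$\eta_z$.} An example is the Lorenz gauge together with
${\cal F}_x=\sum_\mu\Delta^-_\mu A_{x,\mu}+\Delta_3F_{x,12}$. For the
families (\ref{gammag}) and (\ref{lambdag}), instead, $S_0$ grows like
$L$, and screening by the scalar field is essential.

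We also need a bound for a single gauge, proved in App.~\ref{appB}. With
$u=E_y-E_x$ and $b=1+2JN+6\kappa$,
\begin{equation}
0\le G(x,y)\le\exp\Big[-\frac1{4b}\sum_{\rm links}
\min(u^2,|u|)\Big].
\label{upper}
\end{equation}

\subsection{The scalar condensate}
\label{cond}

\subsubsection{Gauges without condensation}

In App.~\ref{appB} we deduce from Eq.~(\ref{upper}) that, \emph{for all
$N$, $J$, and $\kappa$, $\rho\to0$ in a hard gauge along any sequence of
sizes with $W_L\to\infty$, and $\rho\to0$ in every soft gauge.}

By Fatou's lemma, $W_L\to\infty$ whenever
$\int d^3p\,|{\cal E}|^2=\infty$. This covers every gauge with
$M(0)\ne0$, i.e., every discretization of $n\cdot A=0$, see
Eq.~(\ref{mdiv}).

For the gauges $\sum_\mu c_\mu\Delta^-_\mu A_{x,\mu}=0$ we have
\begin{equation}
|{\cal E}|^2=\frac{\sum_\mu c_\mu^2\hat p_\mu^2}
{(\sum_\mu c_\mu\hat p_\mu^2)^2}.
\label{diag}
\end{equation}
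If some $c_\mu$ vanishes, this is at least
$1/\sum_{c_\mu\ne0}\hat p_\mu^2$, which is not integrable. If two
coefficients have opposite signs, the denominator vanishes on a surface.
The energy is thus finite exactly when the three coefficients are
nonzero and have the same sign.

In the hard axial gauge $A_{x,3}=0$ one has
$(E_x,A)=-\frac12\sum_{k=0}^{L-1}A_{x+k\hat3,3}$. If $x$ and $y$ lie on
the same line in direction 3, then $|u|=1$ on the links between them and
$u=0$ elsewhere. Otherwise $|u|=1/2$ on $2L$ links. Equation
(\ref{upper}) gives $G\le e^{-|x_3-y_3|/4b}$ in the first case and
$G\le e^{-L/8b}$ in the second. Therefore
\begin{equation}
\chi_z\le\coth\frac1{8b}+L^3e^{-L/8b}.
\label{axial}
\end{equation}
This proves the behavior anticipated in Ref.~\cite{BPV}. The second term
rises and then falls with $L$, as the numerical data of that work do.

\subsubsection{Gauges with condensation}

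In the Higgs phase the photon is gapped. We take this to mean
\begin{equation}
C(p)\le C_0\qquad\hbox{for all $p$ and $L$.}
\label{gap}
\end{equation}
\emph{Suppose that Eq.~(\ref{gap}) holds and that the scalar field
condenses in at least one gauge. Then it condenses in a given gauge if
and only if that gauge is hard and has finite energy.}

Necessity was stated above. It also shows that the gauge ${\cal F}$ in
which condensation is assumed is hard, with $W_L$ bounded. If $W'_L$ is
bounded too, Eqs.~(\ref{phi2}) and (\ref{gap}) give
$\langle\phi^2\rangle\le2C_0(W_L+W'_L)$. Equation (\ref{main2}) then
yields
\begin{equation}
\rho'\ge\rho^2\exp\big[-8C_0(W_L+W'_L)/\rho\big],
\label{transfer}
\end{equation}
which stays away from zero.

Thus the Lorenz-gauge condensate observed in Ref.~\cite{BPV} implies a
condensate in all elliptic gauges, at the same couplings. An ambiguity
like that of Ref.~\cite{CG-08} cannot arise among finite-energy gauges
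in the region where the photon is gapped.

The Coulomb gauge is a borderline case. Its dressing lies in a plane, is
uniformly bounded, and has $W_L\simeq(\ln L)/2\pi$. Let $\overline G$ be
the average over pairs with $x_3\ne y_3$, for which $\|u\|^2=2W_L$. Under
the same assumptions, Eqs.~(\ref{main2}) and (\ref{upper}) give, for
large $L$,
\begin{equation}
L^{-a_1}\le\overline G\le L^{-a_2},\qquad 0<a_2\le a_1<\infty .
\end{equation}
In this gauge the decay is algebraic even inside the Higgs phase.

\subsection{Scaling at the Coulomb-Higgs transition}
\label{crit}

At a charged fixed point $\eta_A=1$, so the gauge field has
renormalization-group dimension one. For its propagator this means
\begin{equation}
C(p)\le C_1/|\hat p|.
\label{etaA}
\end{equation}

\subsubsection{One component}

For $N=1$ no other input is needed. For two elliptic gauges,
Eqs.~(\ref{phi2}) and (\ref{etaA}) give
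\begin{equation}
\langle\phi^2\rangle\le C_1\|\tilde v\|_*^2
\Big[\frac{\ln L}{2\pi^2}+O(1)\Big].
\label{phi2log}
\end{equation}
Equation (\ref{main3}) then implies
\[
1+\eta_z'\le(1+\epsilon)(1+\eta_z)
+(1+1/\epsilon)\,C_1\|\tilde v\|_*^2/\pi^2 .
\]
Optimizing over $\epsilon$ and interchanging the gauges, we obtain
\begin{equation}
\Big|\sqrt{1+\eta_z'}-\sqrt{1+\eta_z}\Big|\le
\frac{\sqrt{C_1}}{\pi}\,\|{\cal E}'-{\cal E}\|_* .
\label{lip1}
\end{equation}

\subsubsection{Any number of components}

For general $N$ we require the same scaling for the generating function
of the gauge field. Let $v$ be the link field defined by
Eq.~(\ref{dress}) with $x=0$ and with a symbol $\tilde v$ in place of
${\cal E}$.

\emph{Scaling hypothesis. There are constants $s_0,K>0$ such that, for
every real conserved $v$ with $\|\tilde v\|_*\le s_0$ and all large $L$,}
\begin{equation}
\big\langle e^{(v,A)}\big\rangle\le L^K .
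\label{hyp}
\end{equation}
This is the behavior expected of a field of dimension one. Such a $v$
decays as $|x|^{-2}$, so $(v,A)$ receives scale-invariant contributions
from $O(\ln L)$ length scales. Equation (\ref{hyp}) asserts that each of
them adds a bounded amount to $\ln\langle e^{(v,A)}\rangle$. For a
Gaussian field, hence to leading order in $1/N$, it follows from
Eq.~(\ref{etaA}). The constant $s_0$ may be arbitrarily small.

\emph{If Eq.~(\ref{hyp}) holds and $\eta_z$ is finite in one elliptic
gauge, then it is finite in all of them, and}
\begin{equation}
\left|\ln\frac{K+1+\eta_z'}{K+1+\eta_z}\right|\le
\frac{2}{s_0}\,\|{\cal E}'-{\cal E}\|_* .
\label{lipN}
\end{equation}
To prove this, choose $\epsilon$ in Eq.~(\ref{main}) so that
$2s\|\tilde v\|_*=s_0$. Then $\langle e^{2s\phi}\rangle\le L^K$, and
Eq.~(\ref{main}) becomes
\begin{equation}
K\ln L-\ln\overline G'\le(1+\epsilon)\,(K\ln L-\ln\overline G).
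\end{equation}
With $1+\epsilon=e^\tau$ we have $1/s=2\sinh(\tau/2)\ge\tau$, so that
$\tau\le2\|\tilde v\|_*/s_0$. Dividing by $\ln L$ and interchanging the
gauges gives Eq.~(\ref{lipN}).

The scalar field is critical when it does not order and $\chi_z$
diverges as a power of $L$, i.e., when $0<1+\eta_z<3$. For $N=25$,
Ref.~\cite{BPV} found $1+\eta_z=0.931(1)$ in the Lorenz gauge. Given
Lorenz-gauge criticality, Eq.~(\ref{lipN}), or Eq.~(\ref{lip1}) for
$N=1$, has two consequences.
\begin{itemize}
\item The scalar field is critical in all elliptic gauges within a
nonzero $\|\cdot\|_*$ distance of the Lorenz gauge. This includes open
intervals of $\gamma$ and $\lambda$.
\item In every elliptic gauge, $G(x,y)$ at distances of order $L$ is
bounded below by a power of $L$. Exponential decay is thus excluded.
\end{itemize}
The inequalities alone do not show that $\eta_z$ actually changes with
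the gauge. We now verify this at large $N$.

\subsection{The exponent $\eta_z$ at large $N$}
\label{largeN}

We work at the critical point in infinite volume. To leading order in
$1/N$ the Lorenz-gauge photon is Gaussian, with
propagator~\cite{HLM-74,KS-08}
\begin{equation}
D_{\mu\nu}(q)=\frac{16}{N|q|}
\Big(\delta_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\Big)
\end{equation}
at small $q$. The Lorenz-gauge scalar exponent is
$-20/(\pi^2N)+O(N^{-2})$~\cite{HLM-74,KS-08}.

Let $G_0$ be the Lorenz-gauge correlator and $G$ the correlator in an
elliptic gauge. Let $\phi_x$ connect the two gauges, and set
$X=\phi_y-\phi_x$. Each photon line carries a factor $1/N$, so
\begin{equation}
\frac{G}{G_0}=1+\frac{i\langle\bar{\bm z}_x\cdot{\bm z}_y\,X\rangle}{G_0}
-\frac12\langle X^2\rangle+O(N^{-2}).
\label{expand}
\end{equation}

In the linear term a photon joins the dressing to the scalar line. Its
contribution to the propagator at momentum $k$ consists of two terms,
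one for each endpoint, of the form
\begin{equation}
\frac1{k^2}\int\frac{d^3q}{(2\pi)^3}\,\frac{16}{N|q|}\,
\frac{(2k+q)\cdot\tilde v(\pm q)}{(k+q)^2}.
\end{equation}
Since $q\cdot\tilde v=0$ and $\tilde v=O(1/|q|)$, the integral converges
at $q=0$, at $q=-k$, and at large $q$. For small $k$ it depends only on
the direction of $k$. This term therefore changes the amplitude of $G$
but not its exponent.

For the quadratic term, note that the Lorenz dressing
$(e^{-ip_\mu}-1)/\hat p^2$ is orthogonal to every conserved symbol.
Hence $|\tilde v|^2=|{\cal E}|^2-1/\hat p^2$. For large $r=y-x$,
\begin{align}
\frac12\langle X^2\rangle&\simeq\frac{16}{N}\int\frac{d^3q}{(2\pi)^3}\,
\frac{1-\cos q\cdot r}{|q|}\,|\tilde v(q)|^2
\nonumber\\
&=\frac{8\sigma}{\pi^2N}\,\ln|r|+O(1),
\label{quad}
\end{align}
where $\sigma$ is an average over unit vectors $n$:
\begin{equation}
\sigma=\oint\frac{d\Omega_n}{4\pi}\,
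\Big[\lim_{t\to0}t^2|{\cal E}(tn)|^2-1\Big]\ \ge0 .
\end{equation}
Comparing with $G\sim|r|^{-1-\eta_z}$, we obtain
\begin{equation}
\eta_z=\frac{-20+8\sigma}{\pi^2N}+O(N^{-2}).
\label{etaN}
\end{equation}
At this order the scalar field is critical in every elliptic gauge. The
exponent is minimal for $\sigma=0$, i.e., when the dressing coincides
with the Lorenz one at small momenta.

For the family (\ref{gammag}) one has
$|\tilde v|^2=\gamma^2(\hat p_1^2+\hat p_2^2)/(\hat p^2)^2$. Thus
$\sigma=2\gamma^2/3$ and
\begin{equation}
\eta_z(\gamma)=\frac{1}{\pi^2N}\Big(-20+\frac{16}{3}\gamma^2\Big)
+O(N^{-2}).
\label{etagamma}
\end{equation}
For the family (\ref{lambdag}), Eq.~(\ref{diag}) gives
\begin{align}
\sigma&=\int_0^1dt\,\frac{1+(\lambda^2-1)t^2}{[1+(\lambda-1)t^2]^2}-1
\nonumber\\
&=\frac{\lambda+2}{2}\,
\frac{\arctan\sqrt{\lambda-1}}{\sqrt{\lambda-1}}-\frac32 ,
\end{align}
with the obvious continuation to $\lambda<1$. This vanishes at
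$\lambda=1$. It diverges as $\frac12\ln(1/\lambda)$ toward the Coulomb
gauge, and as $\frac\pi4\sqrt\lambda$ for $\lambda\to\infty$.

In the Coulomb gauge itself, $|\tilde v|^2=q_3^2/(q^2q_\perp^2)$. For
$r_3=0$ the integral in Eq.~(\ref{quad}) then grows as
$4\ln^2|r|/(\pi^2N)$, so there is no finite exponent at this order.

\section{Conclusions}
\label{conclu}

We have compared the scalar correlations of the 3D noncompact lattice AH
model in different hard gauges, for any $N$ and without perturbation
theory. The conclusion of Ref.~\cite{BPV} is correct among the gauges
examined there, but it does not extend to general gauges. Condensation
does require a hard gauge. It does not require the Lorenz condition:
when the photon is gapped, finite dressing energy is the necessary and
sufficient condition for a Lorenz-gauge condensate to survive a change
of gauge.

At the transition, under the scaling hypothesis of Sec.~\ref{crit}, the
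Lorenz gauge is one point of a continuum of gauges in which the scalar
field is critical. By Eq.~(\ref{etaN}), $\eta_z$ varies along this
continuum. It thus characterizes the fixed point together with the
angular shape of the dressing.

We have not proved that a continuous transition exists, or that
Eqs.~(\ref{gap}), (\ref{etaA}), and (\ref{hyp}) hold at given couplings.
The first two are supported by simulations~\cite{BPV,BPV-24}. The third
has, to our knowledge, not been tested at finite $N$.

Both Eq.~(\ref{hyp}) and Eq.~(\ref{etagamma}) can be tested on ordinary
Lorenz-gauge configurations. The scalar field in the gauge
(\ref{gammag}) is ${\bm z}_xe^{i\phi_x}$, where $\phi_x$ solves
$\sum_\mu\Delta^-_\mu\Delta_\mu\phi_x=\gamma F_{x,12}$. For $N=25$,
Eq.~(\ref{etagamma}) predicts
$\eta_z(\gamma)-\eta_z(0)\approx0.022\,\gamma^2$. For $\gamma=1$ this is
about twenty times the error quoted in Ref.~\cite{BPV}.

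\appendix

\section{Proof of the comparison inequalities}
\label{appA}

We fix the moduli of the scalar components, as in
Refs.~\cite{Dunlop,KPV-76}, and apply Ginibre's duplication
method~\cite{Ginibre} to the phases and the gauge field. Equation
(\ref{hess}) below is an analogue of an inequality of Regev and
Stephens-Davidowitz for lattice Gaussians~\cite{RSD-17}. Equation
(\ref{tilt}) is a differential form of an inequality of Messager,
Miracle-Sol\'e, and Pfister~\cite{MMP-78}. The second is what allows us
to remove the conditioning for $N>1$.

\subsection{Fixed moduli}

Write $z_x^a=r_x^ae^{i\theta_x^a}$, with $r$ periodic and $\theta$
antiperiodic. For the uniform measure on the sphere, the phases are
uniform and independent of each other and of the moduli. Define
\[
\varphi^a_{x,\mu}=\Delta_\mu\theta^a_x+A_{x,\mu},\qquad
\beta^a_{x,\mu}=2JNr^a_xr^a_{x+\hat\mu}\ge0 .
\]
Then
\begin{equation}
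H=-\sum_{x,\mu,a}\beta^a_{x,\mu}\cos\varphi^a_{x,\mu}
+\frac\kappa2\sum_{x,\mu>\nu}F_{x,\mu\nu}^2 .
\label{Hr}
\end{equation}
The variable $\omega=(\theta,A)$ belongs to an Abelian group $\Omega$,
the product of a torus and of the vector space of Lorenz-gauge fields.
On this space the Maxwell term is positive definite. We denote by
$\langle\cdot\rangle_r$ the average at fixed moduli, and by
${\mathbb E}$ the average over the moduli, so that
$\langle\cdot\rangle={\mathbb E}\langle\cdot\rangle_r$.

For given $x$, $y$, and $a$, we set
\begin{equation}
\begin{aligned}
\chi&=\theta^a_y-\theta^a_x+(u,A),& X&=\phi_y-\phi_x,\\
g(t)&=\langle e^{i\chi+itX}\rangle_r,& S_r&=\langle X^2\rangle_r .
\end{aligned}
\end{equation}
Since $H$ is even in $\omega$, the function $g$ is real and
$\langle X\rangle_r=0$.

Let $\nu$ be the measure on $(x,y,r,a)$ given by the product of the
weights that define $\overline G$, the distribution of $r$, and
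$r_x^ar_y^a$. Its total mass is at most one, because
$\sum_ar^a_xr^a_y\le1$. By Eq.~(\ref{Gdef}),
\begin{equation}
\overline G=\int g(0)\,d\nu,\qquad\overline G'=\int g(1)\,d\nu .
\label{Gnu}
\end{equation}

\subsection{Two replicas}

Take two independent copies $\omega_1$ and $\omega_2$ with the same
moduli, and write $\omega_1=\alpha+\alpha'$, $\omega_2=\alpha-\alpha'$.
This map is a homomorphism of $\Omega^2$ onto itself with finite kernel,
so it preserves the Haar measure up to a constant. We have
\begin{align}
H(\omega_1)+H(\omega_2)=&-2\sum\beta\cos\varphi(\alpha)
\cos\varphi(\alpha')
\nonumber\\
&+\kappa\sum\big[F(\alpha)^2+F(\alpha')^2\big].
\end{align}
Expanding the exponential of the first sum gives
\begin{equation}
e^{-H(\omega_1)-H(\omega_2)}=\sum_jw_j(\alpha)\,w_j(\alpha'),
\label{kernel}
\end{equation}
where the functions $w_j$ are real and even. The Gaussian factors
justify term-by-term integration. Since $X$ is linear, for any complex
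$c$ we also have
\begin{equation}
[X(\omega_1)-c]^2-X(\omega_2)^2=[2X(\alpha)-c]\,[2X(\alpha')-c].
\label{factor}
\end{equation}

First let $c$ and $t$ be real. Multiply Eq.~(\ref{factor}) by
$e^{tX(\omega_1)}=e^{tX(\alpha)}e^{tX(\alpha')}$ and average. By
Eq.~(\ref{kernel}) the result is a sum of squares of real numbers, so
\[
\big\langle e^{tX}[(X-c)^2-S_r]\big\rangle_r\ge0 .
\]
Choosing $c=\langle Xe^{tX}\rangle_r/\langle e^{tX}\rangle_r$, we find
\begin{equation}
\frac{d^2}{dt^2}\ln\langle e^{tX}\rangle_r\ge S_r .
\label{tilt}
\end{equation}
Two integrations give $\langle e^{tX}\rangle_r\ge e^{t^2S_r/2}$. We now
average over $r$ and use the Schwarz inequality:
\begin{equation}
{\mathbb E}\,e^{t^2S_r/2}\le\langle e^{tX}\rangle
\le\langle e^{2t\phi}\rangle .
\label{mgf}
\end{equation}

Next replace $c$ by $ic$, with $c$ real. Multiply Eq.~(\ref{factor}) by
$e^{i\chi+itX}$ evaluated at $\omega_1$, which also factorizes, and
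average. The result is a positive multiple of $\sum_jI_j^2$, where
\[
I_j=\int d\alpha\,w_j\,e^{i\chi+itX}\,(2X-ic).
\]
The substitution $\alpha\to-\alpha$ shows that $\bar I_j=-I_j$, so
$I_j^2\le0$. Therefore
$\langle e^{i\chi+itX}[(X-ic)^2-S_r]\rangle_r\le0$, that is,
\begin{equation}
\ddot g+2c\,\dot g+c^2g+S_r\,g\ge0\qquad\hbox{for all real $c$,}
\end{equation}
where dots are derivatives with respect to $t$.

Letting $c\to\infty$ gives $g\ge0$, which proves $G\ge0$. Where $g>0$ we
choose $c=-\dot g/g$. Then $h=-\ln g$ satisfies
\begin{equation}
\ddot h\le S_r .
\label{hess}
\end{equation}

Suppose that $g(0)>0$. By Eq.~(\ref{hess}), $h$ cannot diverge at a
finite value of $t$, so $g>0$ everywhere. Since also $g\le1$,
\begin{equation}
0\le h(t)\le h(0)+t\,\dot h(0)+t^2S_r/2
\end{equation}
for all real $t$. The quadratic on the right is nonnegative, hence
$\dot h(0)^2\le2S_rh(0)$. At $t=1$ we obtain
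\begin{align}
h(1)&\le\Big[\sqrt{h(0)}+\sqrt{S_r/2}\Big]^2
\nonumber\\
&\le(1+\epsilon)\,h(0)+(1+1/\epsilon)\,S_r/2 .
\end{align}
Equivalently,
\begin{equation}
g(1)\ge g(0)^{1+\epsilon}\,e^{-(1+1/\epsilon)S_r/2},
\label{point}
\end{equation}
which is trivially true also when $g(0)=0$.

\subsection{Average over the moduli}

For $N=1$ there are no moduli, and
$S_r=\langle X^2\rangle\le4\langle\phi^2\rangle$. Equation (\ref{main3})
follows from Eq.~(\ref{point}) and the convexity of $g^{1+\epsilon}$.

For general $N$, rewrite Eq.~(\ref{point}) as
$g(0)\le g(1)^{1/(1+\epsilon)}e^{S_r/2\epsilon}$. We integrate with
respect to $\nu$ and apply H\"older's inequality with exponents
$1+\epsilon$ and $(1+\epsilon)/\epsilon$:
\begin{equation}
\overline G^{\,1+\epsilon}\le\overline G'
\Big(\int e^{s^2S_r/2}\,d\nu\Big)^{\epsilon},\qquad
s^2=\frac{1+\epsilon}{\epsilon^2}.
\end{equation}
By Eq.~(\ref{mgf}) the integral is at most $\langle e^{2s\phi}\rangle$.
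This proves Eq.~(\ref{main}).

To prove Eq.~(\ref{main2}), set $\epsilon=1$ in Eq.~(\ref{point}).
Jensen's inequality for the probability measure
$g(0)\,d\nu/\overline G$ gives
\begin{equation}
\overline G'\ge\overline G\,\exp\Big\{\frac1{\overline G}
\int g(0)\,[\ln g(0)-S_r]\,d\nu\Big\}.
\end{equation}
The function $g\ln g$ is convex and vanishes at zero, and $\nu$ has mass
at most one. Hence
$\int g(0)\ln g(0)\,d\nu\ge\overline G\ln\overline G$. Moreover,
$\int g(0)S_r\,d\nu\le\max_{x,y}\langle X^2\rangle
\le4\langle\phi^2\rangle$. Equation (\ref{main2}) follows.

Finally we derive the standard bound (\ref{free}). Each factor
$e^{\beta\cos\varphi}$ has nonnegative Fourier coefficients. After
integration over ${\bm z}$, the weight of $A$ is therefore the free
Gaussian weight times $\sum_nc_ne^{i(n,A)}$, with $c_n\ge0$. For the free
average, completing the square gives
\[
\big|\langle e^{t\phi+i(n,A)}\rangle_0\big|
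=e^{t^2S_0/2}\,\langle e^{i(n,A)}\rangle_0 .
\]
Summing over $n$ gives Eq.~(\ref{free}).

\section{Gauges without condensation}
\label{appB}

\subsection{The upper bound}

We use the complex translations of McBryan and Spencer~\cite{MS-77}. Let
$B$ be a real antiperiodic link field with $|B|\le1$. Decompose it as
$B=B_T+\Delta\Lambda$, with $B_T$ in the Lorenz gauge. At fixed moduli we
shift the contours,
\[
A\to A+iB_T,\qquad\theta^a_x\to\theta^a_x+i\Lambda_x .
\]
This is allowed because the integrand is entire, periodic in $\theta$,
and has Gaussian decay in $A$.

Each $\varphi^a$ is shifted by $iB$. Since
$(u,\Delta\Lambda)=\Lambda_y-\Lambda_x$, the phase $\chi$ is shifted by
$i(u,B)$. The modulus of $e^{-H}$ increases at most by the factor
\[
\exp\Big[2JN\sum(\cosh B-1)+\frac\kappa2\sum F(B)^2\Big].
\]
Now $\cosh B-1\le B^2$ for $|B|\le1$, and $\sum F(B)^2\le12\|B\|^2$
because $\hat p^2\le12$. Hence
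\begin{equation}
G(x,y)\le\exp\big[-(u,B)+b\|B\|^2\big].
\end{equation}
The choice $B={\rm sign}(u)\min(|u|,1)/(2b)$ gives Eq.~(\ref{upper}).

Separating the links with $|u|>1$ from the others, and using
$\sqrt t\le t+1/4$, one finds $\sum\min(u^2,|u|)\ge\|u\|-1/4$. Therefore
\begin{equation}
G(x,y)\le\exp\big[-(\|u\|-1/4)/(4b)\big].
\label{upper2}
\end{equation}

\subsection{Vanishing of the condensate}

For $w=|{\cal E}|^2$ or $w=1/|m|^2$, define
\begin{equation}
\begin{aligned}
D_w(r)&=\frac2V\sum_pw(p)\,(1-\cos p\cdot r),\\
W&=\frac1V\sum_pw(p).
\end{aligned}
\end{equation}
We claim that, if $W\to\infty$, the fraction of pairs $(x,y)$ with
$D_w(x-y)\le R$ tends to zero for every fixed $R$. The argument follows
Esseen~\cite{Esseen}. By Jensen's inequality,
\begin{equation}
e^{-D_w(r)}\le\sum_p\frac{w(p)}{VW}\,e^{-2W(1-\cos p\cdot r)}.
\label{jensen}
\end{equation}
Let $r$ be uniform on $({\mathbb Z}/2L{\mathbb Z})^3$. Then
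$e^{ip\cdot r}$ is uniform on the roots of unity of some order $n(p)$.
Comparing the sum over these roots with an integral, we see that the
average of the last exponential is at most
\[
\frac1{n(p)}+\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,
e^{-2W(1-\cos\vartheta)} .
\]
The integral vanishes as $W\to\infty$.

For any $n_0$, the momenta with $n(p)\le n_0$ belong to a finite set
independent of $L$. Those that occur have $m(p)\ne0$, so their total
weight in Eq.~(\ref{jensen}) is $O(1/VW)$. The upper limit of the average
of $e^{-D_w}$ is thus at most $1/n_0$ for every $n_0$, and hence it is
zero. For fixed $x$, the differences $x-y$ fill one eighth of
$({\mathbb Z}/2L{\mathbb Z})^3$. The claim follows from Markov's
inequality.

In a hard gauge we have $\|u\|^2=D_w(x-y)$ with $w=|{\cal E}|^2$. The
claim and Eq.~(\ref{upper2}) show that $\rho\to0$ if $W_L\to\infty$.

In a soft gauge the correlator equals
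\begin{equation}
G(x,y)\,e^{-\zeta D_w(x-y)/2},\qquad w=1/|m|^2,
\end{equation}
where $G\le1$ is the hard-gauge correlator, see the Appendix of
Ref.~\cite{BPV} and Ref.~\cite{BN}. Since $M$ is real and of finite
range, $m(p)=i\,n\cdot p+O(p^2)$, with the real vector $n=M(0)$. In the
shell $\delta\le|p|\le2\delta$, the region $|n\cdot p|\le\delta^2$ has
volume at least of order $\delta^4$. In this region
$|m|^2=O(\delta^4)$. Each dyadic shell therefore contributes at least a
fixed positive amount to the integral of $1/|m|^2$, so
\begin{equation}
\int\frac{d^3p}{|m(p)|^2}=\infty .
\label{mdiv}
\end{equation}
By Fatou's lemma $W\to\infty$. The claim then gives $\rho\to0$ in every
soft gauge.

\end{document}
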